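# Compressibility and the hierarchy of anisotropic MHD scaling exponents to all orders in the velocity roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the anisotropic scaling exponents of magnetic correlation functions of every order $n$ in the compressible Kazantsev–Kraichnan model, for large space dimension $d$. The roughness $0<\xi<2$ and the compressibility $\wp$ of the flow are arbitrary. The exponents are obtained through order $d^0$ and their splitting through order $1/d$, where compressibility first affects it. The flattening of the hierarchy known from small $\xi$ is not a general law: for $\xi>2/3$, weak compressibility steepens the hierarchy of high-order correlations. The exponents with which skewness and hyperskewness diverge at large Péclet number are found for all $\xi$.

PACS numbers: 47.27.eb, 47.65.−d, 05.10.Cc

---

Whether turbulence forgets a large-scale anisotropy can be studied analytically for fields advected by a white-in-time Gaussian flow [1,2]. Their inertial-range statistics contains a hierarchy of exponents, one for each anisotropic sector $j$. For the magnetic field, the pair exponents are known exactly [3,4], and those of higher order were first obtained to $O(\xi)$ [5]. Antonov, Honkonen, Mazzino and Muratore-Ginanneschi [6] solved the compressible pair problem and found the $O(\xi)$ exponents of all orders. They concluded that compressibility flattens the hierarchy and makes the skewness diverge. The $O(\xi^2)$ terms were later calculated for incompressible [7] and compressible [8] flows. To our knowledge, the published results for the compressible model with $n>2$ stop at that order.

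The aim of this Letter is to find how compressibility changes the hierarchy without expanding in $\xi$ or $\wp$. The small parameter is $1/d$, as in the scalar theories of Refs. [9,10]. The main result is the splitting formula (6)–(7). It is derived by semiclassical perturbation theory at fixed $n$, $\xi$ and $\wp$, and no rigorous bound on the remainder is claimed. The inequality that identifies the dominant saddle point is proved in full.

The total magnetic field is solenoidal, has a uniform mean $\mathbf B^o$, and obeys

$$\partial_tB_\alpha+\partial_\beta(v_\beta B_\alpha-B_\beta v_\alpha)=\kappa_0\partial^2B_\alpha .\tag{1}$$

The Gaussian velocity has covariance $\delta(t-t')[\mathrm{const}\,\delta_{\alpha\beta}-S_{\alpha\beta}(\mathbf r)]$. In suitable time units,

$$S_{\alpha\beta}=r^\xi\Big(\delta_{\alpha\beta}+\gamma\frac{r_\alpha r_\beta}{r^2}\Big),\qquad \gamma=\frac{\xi(d\wp-1)}{d-1+\xi-\xi\wp}.\tag{2}$$

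Here $\wp=0$ for solenoidal and $\wp=1$ for potential flows. We expand at fixed $\gamma$, which equals $\wp\xi-\xi(1-\wp)(1+\wp\xi)/d+O(d^{-2})$.

The $n$-point function is a homogeneous polynomial of degree $n$ in $\mathbf B^o$, so it contains the sectors $j=n-2k\ge0$ with $k=0,1,\dots$. Let $\Delta[n,j]$ be the degree of the leading zero mode in sector $j$. This sector contributes $(\eta/L)^{\Delta[n,j]}$ to the single-point moments, where $\eta$ and $L$ are the dissipative and integral scales. The correlations $\langle B_\parallel^nB_\parallel'^{\,p}\rangle$ have the exponents $\Delta[n+p,j]-\Delta[n,j_n]-\Delta[p,j_p]$, with $j_n=n\bmod 2$ [5,6].

To state the results, put

$$m=n-1,\quad N=\tfrac12nm,\quad h=\tfrac12\xi,\quad \bar h=1-h,\quad \mu=1+\tfrac12n\gamma .$$

Two families of modes, $i=1,2$, will appear. They are described by

$$g_1=n-1,\quad g_2=\tfrac12n(n-3),\quad \theta_1=n,\quad\theta_2=2,\quad q_i=2n-\theta_i,\tag{3}$$

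$$\rho_i=\bar h\,[2-(n-\theta_i)\gamma],\qquad \Omega_i=\sqrt{\rho_i^2+2q_i\gamma(2+\gamma)\bar h}.\tag{4}$$

With $Z=\frac12\sum_ig_i(\rho_i+\Omega_i)$ and $k=(n-j)/2$, the exponents are

$$\Delta[n,j]=-\frac{(d-2)N\gamma}{\mu}+\frac{Z-m^2}{\mu}+2\bar h-m-k\xi+O(1/d).\tag{5}$$

Their splitting is, to one further order,

$$\Delta[n,j]-\Delta[n,n]=-k\xi-\Xi/d+O(d^{-2}),\tag{6}$$

$$\Xi=k\xi\,[\,3m-2k-n\gamma+\mu(\xi-1)+W+X\,]-2k\gamma\bar h+\frac{\mu k^2\xi^2}{m}+Y.\tag{7}$$

The three functions in (7) are

$$W=\frac{n\bar h}{2}[w_1+(n-3)w_2],\qquad w_i=\gamma+\frac{\gamma\rho_i-(2+\gamma)(3\gamma+2/n)}{\Omega_i},\tag{8}$$

$$X=(n-2)\gamma(2+\gamma)\bar h\Big[\frac{n-3}{D_1}-\frac{m}{D_2}\Big],\qquad Y=\frac{2+\gamma}{2}(\mu\xi\bar h)^2\sum_i\frac{\theta_i\pi_i}{\Omega_i^2},\tag{9}$$

where

$$D_1=2+\xi+2\gamma+(n-2)\gamma\bar h,\qquad D_2=2+\gamma+m\gamma\bar h,$$

$$\pi_1=\frac{2kj}{n(n-2)},\qquad \pi_2=k-\frac{k^2}{N}-\pi_1 .$$

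We give the derivation for $n\ge3$. For $n=2$ the shape modes introduced below are absent, and the same steps give (5)–(7) with $Z=W=X=Y=0$.

The first step is to pass to the adjoint problem. Pair the $n$-point function with a translation-invariant test function $F$ of points $\mathbf x_a$ and line elements $\boldsymbol\ell_a$, linear in each $\boldsymbol\ell_a$. By (1), in the inertial range $F$ evolves with the generator of the motion $\dot{\mathbf x}_a=\mathbf v(\mathbf x_a)$, $\dot{\boldsymbol\ell}_a=\boldsymbol\ell_a\cdot\boldsymbol\partial\,\mathbf v(\mathbf x_a)$:

$$\begin{aligned}\mathcal L=-\sum_{a<b}\big[&S_{\alpha\beta}\partial_{a\alpha}\partial_{b\beta}+(\boldsymbol\ell_a\!\cdot\!\boldsymbol\partial)S_{\alpha\beta}\bar\partial_{a\alpha}\partial_{b\beta}-(\boldsymbol\ell_b\!\cdot\!\boldsymbol\partial)S_{\alpha\beta}\partial_{a\alpha}\bar\partial_{b\beta}\\&-(\boldsymbol\ell_a\!\cdot\!\boldsymbol\partial)(\boldsymbol\ell_b\!\cdot\!\boldsymbol\partial)S_{\alpha\beta}\bar\partial_{a\alpha}\bar\partial_{b\beta}\big].\end{aligned}\tag{10}$$

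Here $S$ is taken at $\mathbf r_{ab}=\mathbf x_a-\mathbf x_b$, and $\bar\partial_a=\partial/\partial\boldsymbol\ell_a$. Gradients $F=\boldsymbol\ell_a\cdot\boldsymbol\partial_a\Phi$ form an invariant subspace. They pair to zero with solenoidal fields and are factored out.

Zero modes of $\mathcal L$ and of its adjoint come in pairs whose degrees add up to $-md+2-\xi$ [11]. A zero mode of $\mathcal L$ of degree $-ms$ therefore gives

$$\Delta=-md+2\bar h+ms .\tag{11}$$

We write $F=\mathcal V^{-s}\Psi$, where $\mathcal V$ is the volume of the simplex with vertices $\mathbf x_a$ and $\Psi$ has degree zero. This choice is suggested by smooth isotropic flows, for which $\ln\mathcal V$ is a Brownian motion with drift [12].

Put the origin at the centroid. Let $u_{ab}=r_{ab}^2$, let $P$ project on the span of the $\mathbf x_a$, and let $\mathbf f_a=\boldsymbol\partial_a\ln\mathcal V$. The matrix $\Lambda_{ab}=\mathbf f_a\cdot\mathbf f_b$ annihilates the constant vector and inverts $G_{ab}=\mathbf x_a\cdot\mathbf x_b$ on its complement. One has

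$$\mathbf f_a\cdot\mathbf r_{bc}=\delta_{ab}-\delta_{ac},\qquad \partial_{a\alpha}f_{b\beta}=\Lambda_{ab}(1-P)_{\alpha\beta}-f_{b\alpha}f_{a\beta}.$$

Hence $\mathcal L\mathcal V^{-s}=V\mathcal V^{-s}$ exactly, with

$$V=s\,[(s+1)\gamma\mathcal B-(d-n-s)\mathcal A],\qquad \mathcal A=-\sum_{a<b}\Lambda_{ab}u_{ab}^h,\qquad\mathcal B=\sum_{a<b}u_{ab}^{h-1}.\tag{12}$$

The key point is that every simplex satisfies

$$\mathcal A\ \ge\ \frac2n\,\mathcal B,\tag{13}$$

with equality only for the regular one.

To prove (13), let $\lambda_1,\dots,\lambda_m$ be the positive eigenvalues of $G$. Let $\Pi_t$ project on the constant vector and on the eigenvectors with $\lambda_i>t$. In a common orthonormal eigenbasis $\phi_i$, the eigenvalues $l_i$ of $\Lambda$ and $p_i$ of $\Pi_t$ are oppositely ordered. With $\circ$ denoting the entrywise product, the matrix

$$\Lambda\circ\Pi_t-\mathrm{diag}(\Lambda\Pi_t)=\tfrac12\sum_{i,i'}(l_i-l_{i'})(p_{i'}-p_i)\,(\phi_i\circ\phi_{i'})(\phi_i\circ\phi_{i'})^T\tag{14}$$

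is therefore positive semidefinite. This is a variant of Fiedler's inequality for the entrywise product of a matrix and its inverse [13]. For $y>0$ set

$$K_{ab}(t)=\exp\Big[-yu_{ab}-2y\int_0^t(\Pi_\tau)_{ab}\,d\tau\Big].$$

Up to positive diagonal factors on both sides, $K$ is $e^{-2yt/n}$ times the entrywise exponential of the positive part $2y(G-t)_+$. It thus tends to zero as $t\to\infty$, and it is positive semidefinite by the Schur product theorem [13]. Also $\dot K=-2y\,\Pi_t\circ K$ and $K_{aa}\ge e^{-2yt}$. Using (14),

$$\sum_{a,b}\Lambda_{ab}e^{-yu_{ab}}=2y\!\int_0^\infty\!\mathrm{tr}[(\Lambda\circ\Pi_t)K]\,dt\ \ge\ 2y\!\int_0^\infty\! e^{-2yt}\,\mathrm{tr}(\Lambda\Pi_t)\,dt=\sum_i\frac{1-e^{-2y\lambda_i}}{\lambda_i}.$$

Since $\sum_{a,b}\Lambda_{ab}=0$, integration against $y^{-1-h}dy$ gives $\mathcal A\ge\sum_i(2\lambda_i)^{h-1}$.

Next let $E_{ab}\in\mathbb R^n$ have entries $\pm1/\sqrt2$ at positions $a,b$ and zeros elsewhere. Then $E_{ab}^T\,2G\,E_{ab}=u_{ab}$, and $(2/n)\sum_{a<b}E_{ab}E_{ab}^T$ is the identity on the complement of the constants. Jensen's inequality gives $\sum_i(2\lambda_i)^{h-1}\ge2\mathcal B/n$, which proves (13).

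Equality requires every $E_{ab}$ to be an eigenvector of $G$, so the simplex is regular. The same reasoning applies to limits of $G^{h-1}$ normalized by $\min_i\lambda_i=1$. Equality is therefore not approached by degenerating simplices either.

On the regular simplex of unit edge, $\mathcal A=m$ and $\mathcal B=N$, so that

$$V=V_0(s)=ms\,[\mu(s+1)-d+m].\tag{15}$$

The root $s=0$ belongs to the inadmissible branch $\Delta\simeq-md$. At the other root, $s\simeq d/\mu$, one has $V=-s(s+1)\gamma\,(n\mathcal A/2-\mathcal B)$. By (13), for $\gamma>0$ this potential is negative and of order $d^2\mathcal A$ outside any neighborhood of the regular simplex. The tensor terms are of order $d\mathcal A$ and cannot compete with it. The regular simplex is thus the only dominant saddle point.

At $\gamma=0$ the same conclusion follows from the drift (16) below. It reduces to $\dot u_{ab}=-2d\,u_{ab}^h$, for which no other shape is recurrent.

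We now expand around this saddle point. Write $u_{ab}=U(1+\epsilon_{ab})$ with $\sum\epsilon_{ab}=0$, and evaluate coefficients at $U=1$. There are $g_1$ modes of the form $\epsilon_{ab}=c_a+c_b$ and $g_2$ modes with zero row sums. They are eigenvectors of the map

$$\epsilon_{ab}\mapsto4\epsilon_{ab}+\sum_{c\ne a,b}(\epsilon_{ac}+\epsilon_{bc}),$$

with eigenvalues $\theta_1$ and $\theta_2$. Three ingredients of $\mathcal V^s\mathcal L\mathcal V^{-s}$ are needed.

(i) The drift of $u_{ab}$ is

$$[2(d+\gamma)-4s(1+\gamma)]u_{ab}^h-\gamma s\sum_{c\ne a,b}\big[u_{ac}^{h-1}(u_{ab}+u_{ac}-u_{bc})+(a\leftrightarrow b)\big].\tag{16}$$

Linearizing and subtracting the drift of $U$ gives, to leading order, $\dot\epsilon=\rho(s)\epsilon$ with $\rho(s)=\bar h[(4+\theta\gamma)s-2d]$.

(ii) The noise covariance of two squared edges is $8(1+\gamma)$, $2+5\gamma$ or $4\gamma$, according as they coincide, share a vertex or are disjoint. On a normalized mode it equals $\mathcal C=(2+\gamma)\theta$.

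(iii) The variation of $G$ satisfies $\mathrm{tr}(\delta G)^2=\epsilon^2/\theta$. With $u^h\simeq\bar h+hu-h\bar h\epsilon^2/2$ this gives

$$\mathcal A\simeq m+\bar h\Big(\frac4\theta-\frac hn\Big)\epsilon^2,\qquad \mathcal B\simeq N+\tfrac12\bar h(1+\bar h)\epsilon^2 .$$

Thus $V\simeq V_0-\Gamma\epsilon^2$, where $\Gamma(s)=s\bar h[(d-s)(4/\theta-h/n)-s\gamma(1+\bar h)/2]$.

Each mode is an oscillator $\frac12\mathcal C\partial_\epsilon^2+\rho\epsilon\partial_\epsilon-\Gamma\epsilon^2$. Its top eigenvalue is $-(\rho+\Omega)/2$, with $\Omega(s)=(\rho^2+2\mathcal C\Gamma)^{1/2}$. In that state $\langle\epsilon^2\rangle=\mathcal C/2\Omega$, which is $O(1/d)$. A perturbation $J\epsilon$ raises the eigenvalue by $J^2\mathcal C/2\Omega^2$.

At $s=d/\mu$ one finds $\rho=s\rho_i$, $\Gamma=s^2\gamma\bar hq_i/\theta_i$ and $\Omega=s\Omega_i$. The sum $\mathcal Z(s)=\frac12\sum(\rho+\Omega)$ over all modes then equals $sZ$.

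Consider next the tensor structure. Sector $j$ is selected by taking $\Psi$ of degree $j$ in a null vector $\mathbf e$, with $\mathbf e\cdot\mathbf e=0$. Then $\Psi$ is a combination, with shape-dependent coefficients, of products of

$$\boldsymbol\ell_a\cdot\boldsymbol\ell_b,\qquad\mathbf e\cdot\boldsymbol\ell_a,\qquad\boldsymbol\ell_a\cdot\mathbf z,\qquad\mathbf e\cdot\mathbf z,$$

where $\mathbf z=\sum_cz_c\mathbf x_c/\sqrt U$ and $\sum_cz_c=0$. At order $d$ the operator acts on each factor separately, in three ways.

First, a derivative in (10) acting on $\mathcal V^{-s}$ stretches each line element at the rate

$$s\sum_{c\ne a}(\boldsymbol\ell_a\cdot\boldsymbol\partial)S(\mathbf r_{ac})\,\mathbf f_c=-\gamma s\sum_{c\ne a}u_{ac}^{h-1}\boldsymbol\ell_a+sM_a\boldsymbol\ell_a .\tag{17}$$

Let $P_a$ project on $\mathbf x_a$. On the regular simplex, $\mathbf f_c=2\mathbf x_c$ and $\sum_c\mathbf r_{ac}\mathbf r_{ac}^T=(P+mP_a)/2$, so

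$$M_a=-h(2+\gamma)P+m\gamma\bar hP_a .$$

The first term of (17), summed over $a$, contributes $-2N\gamma s$ for every tensor structure.

Second, traces of $S$ give

$$\mathcal L(\boldsymbol\ell_a\cdot\boldsymbol\ell_b)=(d+\gamma)\xi\,u_{ab}^{h-1}\Big[\boldsymbol\ell_a\cdot\boldsymbol\ell_b-2\bar h\frac{(\boldsymbol\ell_a\cdot\mathbf r_{ab})(\boldsymbol\ell_b\cdot\mathbf r_{ab})}{u_{ab}}\Big].\tag{18}$$

They also give the rate $d\xi$ for $\boldsymbol\ell_a\cdot\mathbf z$.

Third, the terms proportional to $s$ contract each $\mathbf x_c$ at the rate $2d$, while $\sqrt U$ contracts at the net rate $d$. Hence $\dot{\mathbf z}=-d\,\mathbf z$.

None of these operations lowers the number of factors $\mathbf z$, so the order-$d$ matrix is triangular. Apart from the common term $-2N\gamma s$, its diagonal rates are

| factor | rate |
|---|---|
| $\boldsymbol\ell_a\cdot\boldsymbol\ell_b$ | $d\xi$ |
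| $\mathbf e\cdot\boldsymbol\ell_a$ | $0$ |
| $\mathbf e\cdot\mathbf z$ | $-d$ |
| $\boldsymbol\ell_a\cdot\mathbf z$ with $\mathbf z\perp\mathbf x_a$ | $-d\omega$, where $\omega=1-hm\gamma/\mu>1-\xi$ |

A factor $\boldsymbol\ell_a\cdot\mathbf x_a$ is the leading term of a gradient, because $\boldsymbol\ell_a\cdot\boldsymbol\partial_a\mathcal V^{-s}=-s\,\boldsymbol\ell_a\cdot\mathbf f_a\,\mathcal V^{-s}$. Eigenvalues with such a factor belong to the discarded subspace.

A product with $p$ factors $\boldsymbol\ell\cdot\mathbf z$ and $p'$ factors $\mathbf e\cdot\mathbf z$ contains $k+(p'-p)/2$ pairs. Its rate is $d[k\xi-p(\omega+h)-p'\bar h]$, which is largest for $p=p'=0$. The leading state is therefore the symmetrized product of $k$ pairs $\boldsymbol\ell_a\cdot\boldsymbol\ell_b$ and $j$ factors $\mathbf e\cdot\boldsymbol\ell_a$, with all oscillators in their top state. Its eigenvalue vanishes when

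$$V_0(s)-2N\gamma s-\mathcal Z(s)+k\xi d+T(k)+c=O(1/d).\tag{19}$$

Here $c=O(1)$ is independent of $k$, and $T(k)=O(1)$ with $T(0)=0$. Solving (19) without $T$ and $c$, and using (11), gives Eq. (5).

To obtain the splitting we need $T(k)$ but not $c$. There are three contributions.

The first comes from the last term of (10). Its part that produces no factor $\mathbf z$ is

$$\xi\sum_{a<b}(\boldsymbol\ell_a\cdot\boldsymbol\ell_b)\,\bar{\boldsymbol\partial}_a\cdot\bar{\boldsymbol\partial}_b+2N\gamma-2k\gamma\bar h .$$

On symmetric tensors the sum acts as $\frac12\ell^2\partial_{\boldsymbol\ell}^2$ acts on $\ell^{2k}(\mathbf e\cdot\boldsymbol\ell)^j$, with eigenvalue $k(d+2m-2k)$. Thus

$$T_1=2k\xi(m-k)-2k\gamma\bar h .\tag{20}$$

The second comes from shape fluctuations in (18), where $u^{h-1}\simeq1-\bar h\epsilon+\bar h(1+\bar h)\epsilon^2/2$. The quadratic term is averaged. The linear term, $-d\xi\bar h\sum_{\rm pairs}\epsilon_{ab}$, is treated to second order. The indicator of $k$ disjoint edges has squared projection $k^2/N$ on the constant, and $\pi_1$, $\pi_2$ on the two families of modes. Therefore

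$$T_2=k\xi\,\frac{\mu\bar h(1+\bar h)}{4N}\sum_i\frac{g_i\mathcal C_i}{\Omega_i}+Y .\tag{21}$$

All other $O(d^{1/2})$ terms that keep the tensor structure are invariant under permutations. They have no cross term with the linear perturbation, and they contribute only to $c$.

The third comes from transitions, of order $d$, to states with two factors $\mathbf z$, followed by a return of order one. There is no return at order $d$ or $d^{1/2}$, so no other transitions matter.

Take a pair $(a,b)$ and write $\mathbf r=\mathbf r_{ab}$. By (17) and (18), the forward amplitude is the bilinear form $sQ$ in $\boldsymbol\ell_a,\boldsymbol\ell_b$, with

$$Q=M_a+M_b-2\mu\xi\bar h\,\mathbf r\mathbf r^T .$$

The return amplitude is the coefficient of $\boldsymbol\ell_a\cdot\boldsymbol\ell_b$ in $\mathcal L[(\boldsymbol\ell_a\cdot\mathbf z)(\boldsymbol\ell_b\cdot\mathbf z')]$. The first term of (10) contributes $2\,\mathbf z\cdot\mathbf z'$, and the next two contribute $\gamma\,\mathbf z\cdot\mathbf z'$ each. The last contributes $\xi\,\mathbf z\cdot\mathbf z'-2\gamma\bar h(\mathbf z\cdot\mathbf r)(\mathbf z'\cdot\mathbf r)$. Dividing by the differences of rates, the eigenvalue shifts by $\mathrm{tr}(QH)$, where

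$$2\mu\bar hH-M_aH-HM_b=(2+\xi+2\gamma)P-2\gamma\bar h\,\mathbf r\mathbf r^T .$$

On the plane of $\mathbf x_a$ and $\mathbf x_b$ one has $m(P_a+P_b)=n-2+2\mathbf r\mathbf r^T$. It follows that $H=1$ on this plane and $H=(2+\xi+2\gamma)/D_1$ on the other $n-3$ directions. In particular the gradient states produce no poles. The shift per pair is

$$X_{\rm pair}=-2\mu\xi\bar h+2m\gamma\bar h-\xi(2+\gamma)\Big[2+(n-3)\frac{2+\xi+2\gamma}{D_1}\Big].$$

For a factor $\mathbf e\cdot\boldsymbol\ell_a$, the forward amplitude is $sM_a$. The return amplitude from $(\mathbf e\cdot\mathbf z)(\boldsymbol\ell_a\cdot\mathbf z')$ is $(2+\gamma)\,\mathbf z\cdot\mathbf z'$. The shift is

$$X_e=(2+\gamma)\,\mathrm{tr}\big[M_a(2\mu\bar h-M_a)^{-1}\big]=m\gamma\bar h-h(2+\gamma)\Big[1+(n-2)\frac{2+\gamma}{D_2}\Big].$$

Since $j=n-2k$, the part that depends on $k$ is

$$T_3=k(X_{\rm pair}-2X_e)=k\xi(X-2\mu\bar h).\tag{22}$$

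We now expand (19) around its root for $k=0$. At that root the derivative with respect to $s$ is $m(d-m-\mu)+2N\gamma+2\mathcal Z/s-\mathcal Z'$. This gives Eq. (6) with

$$\Xi=k\xi\Big[m+\mu-n\gamma+\frac{\mathcal Z'-2\mathcal Z/s}{m}\Big]+\frac{\mu k^2\xi^2}{m}+T_1+T_2+T_3 .\tag{23}$$

At $s=d/\mu$, the expressions in (i) and (iii) satisfy

$$\rho'-\frac{2\rho}{s}=q_i\gamma\bar h,\qquad \frac{4\Gamma}{s^2}-\frac{\Gamma'}{s}-\frac{\mu\bar h(1+\bar h)}{n}=\frac{\bar hq_i}{\theta_i}\Big(3\gamma+\frac2n\Big).$$

Hence the $\mathcal Z$ terms in (23) and the first term of (21) add up to $k\xi W$. Equation (7) follows.

Three published results provide independent checks.

1. To first order in $\xi$, Eqs. (5)–(7) give $\Delta[n,j]\simeq-N\wp\xi(d-2)-k\xi$ and $\Xi=2k\xi(m-k-\wp)$. Both agree with the one-loop formula of Ref. [6].
2. For $n=2$ and any $\xi$, Eq. (5) reproduces both large-$d$ pair exponents of Ref. [6].
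3. Dropping the tensor terms $2N\gamma/\mu-k\xi$ from (5) gives the anomalous dimension of the $n$th power of a passive density. Its expansion is
$$-N\wp\xi d+N\xi^2\big[\wp(d\wp-1)+(n-2)\wp^2(d/2+1/4)\big].$$
This agrees, at orders $d$ and $d^0$, with the two-loop result of Refs. [14].

We have not made a comparison with the two-loop magnetic formula of Ref. [8].

Let us turn to the flattening of the hierarchy. By (5), neighboring sectors are separated by $\xi+O(1/d)$ for every $n$ and $\wp$. The ratios of the exponents do tend to one at large $d$, as noted in Ref. [6]. However, the weight of each sector relative to the previous one remains $(r/L)^\xi$. The whole effect of compressibility on the spacing lies in $\Xi$.

At $\gamma=0$, Eq. (7) gives $\Xi=2k\xi(m-k+\xi)$ and

$$\frac1k\frac{\partial\Xi}{\partial\gamma}=-2-2(2n-3)\xi+\xi^2\Big[\frac{k+3}{2}+\frac{(n-2)(2n-3)+\xi(2k-3n+4)}{4-2\xi}-\frac{2(n-2)(n-3)}{2+\xi}\Big].$$

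For even $n$, let $\mathcal G_n=\Delta[n,2]-\Delta[n,0]$ be the gap that controls the return to isotropy. To leading order in $1/d$,

$$d\,\frac{\partial\mathcal G_n}{\partial\wp}\Big|_{\wp\to0}=-2\xi-2(2n-3)\xi^2+n\xi^3+(n-2)\xi^3\Big[\frac{2n-5}{4-2\xi}-\frac{2(n-3)}{2+\xi}\Big].\tag{24}$$

The first term is the flattening found in Ref. [6]. For $\xi\le2/3$ and $n\ge4$ the bracket is at most $3/8$, and (24) is negative for all even $n$. At large $n$, however, (24) behaves as

$$n^2\xi^3\,\frac{3\xi-2}{4-\xi^2}.$$

Thus for every $\xi>2/3$, weak compressibility *steepens* the hierarchy at sufficiently high orders. This happens for $n\ge12$ at $\xi=1$, and for $n\ge6$ at the Kolmogorov value $\xi=4/3$. The inequality $\partial^2\Delta[n,j]/\partial j\,\partial\wp\le0$ of Ref. [6] therefore does not extend to all $\xi$.

Stronger compressibility restores the flattening. At fixed $\wp>0$ and large $n$, with $d\to\infty$ taken first, one has $W\simeq n(\gamma\bar h-2-\gamma)/2$, $X=O(1)$ and $Y\simeq\gamma\xi^2\bar h\,kj/8$. Then

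$$\mathcal G_n-\xi\simeq-\frac{n\wp\,\xi^2(2-\xi)(12+\xi)}{16\,d}.\tag{25}$$

This flattening grows linearly with the order, whereas its one-loop value does not depend on $n$. Equations (24) and (25) together show that the high-order gaps are nonmonotonic functions of $\wp$ when $\xi>2/3$.

The other indicator of persistent anisotropy is the ratio $R_n=\langle B_\parallel^n\rangle/\langle B_\parallel^2\rangle^{n/2}$ for odd $n\ge3$, with $B_\parallel$ taken along $\mathbf B^o$. With $\mathrm{Pe}=(L/\eta)^\xi$ it scales as $\mathrm{Pe}^{\sigma_n}$, where $\xi\sigma_n=n\Delta[2,0]/2-\Delta[n,1]$. Equation (5) determines $\sigma_n$ through order $d^0$. The leading term is

$$\sigma_n\simeq d\wp\,\frac{n(n-2)(2+\wp\xi)}{2(1+\wp\xi)(2+n\wp\xi)}>0 .\tag{26}$$

All odd ratios therefore diverge, for every $\xi$ and every fixed $\wp>0$. For $\wp=O(1/d)$, Eq. (5) gives instead $\sigma_n\simeq[n(n-2)d\wp-1]/2$. The divergence sets in at $\wp\simeq1/[n(n-2)d]$, independently of $\xi$ at this order.

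A remark on intermittency is in order. The proportionality of the two-point exponents to the powers of the field, found for $d\to\infty$ in Ref. [6], holds only at first order in $\xi$. The leading term of (5), $-d\,n(n-1)\wp\xi/(2+n\wp\xi)$, is not quadratic in $n$, and it gives $\Delta[n+p,\cdot]-\Delta[n,\cdot]-\Delta[p,\cdot]$ a nonlinear dependence on both $n$ and $p$.

The calculation also shows the mechanism behind these results. The moments are dominated by rare events in which $n$ line elements are brought together at the vertices of a shrinking regular simplex. The field points almost entirely out of the span of this simplex. Compression amplifies all those components equally, through the first term of (17). It therefore makes the odd ratios diverge without distinguishing between sectors.

The sectors are separated by random transverse strain, which correlates two line elements at the rate $d\xi$ in (18). Compressibility changes this only at relative order $1/d$, for instance through fluctuations of the shape and brief tilts of the field into the span. These corrections compete, so their sum can have either sign.

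In conclusion, we have found the anisotropic exponents of all orders for the compressible Kazantsev–Kraichnan model at large $d$, for arbitrary roughness and compressibility. The divergence of the skewness holds for all $\xi$. The flattening of the hierarchy can be reversed when $\xi>2/3$. The expansion does not decide whether this reversal occurs in three dimensions, where the dynamo instability also limits the range of $\xi$.
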